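\documentclass[11pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumerate}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of an Effective Version of Kronecker's Theorem on the Splitting of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fürnsinn and Pannier used Hermite-Padé approximation to bound the primes modulo which an integer polynomial has to split in order to split over $\Q$. We prove their theorem in about a page, by estimating a single resultant from above and from below. The tools are Vandermonde's determinant and Hensel's Lemma. The proof also gives a smaller bound, which up to logarithmic factors is linear in the leading coefficient, where theirs is of degree six. The improvement carries over to the effective $p$-curvature conjecture for first-order equations.
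\end{abstract}

\section{Introduction}\label{sec:intro}

A function $y(x)$ is \emph{algebraic} if it is a root of a non-zero polynomial with coefficients in $\CC(x)$. Grothendieck's $p$-curvature conjecture \cite{Kat72} predicts that one can tell from the reductions of a linear differential equation modulo primes whether all its solutions are algebraic; see \cite{BCR24} for a survey. For a first-order equation
\begin{equation}\label{eq:deq}
    y'(x)=u(x)y(x),\qquad u(x)\in\Q(x),
\end{equation}
the \emph{$p$-curvature} is the reduction of $u(x)^p+u^{(p-1)}(x)$ modulo $p$, and the conjecture says that the solutions are algebraic exactly when it vanishes for almost all $p$. Honda \cite{Hon81} derived this case from work of Kronecker \cite{Kro80}. We say that a non-zero polynomial \emph{splits} over a field if all its irreducible factors over that field are linear. What Honda's argument needs is the following statement.

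\begin{thm}[Kronecker]\label{thm:Kronecker}
    A non-zero polynomial in $\Z[w]$ that splits modulo all but finitely many primes splits over $\Q$.
\end{thm}

D.~V. and G.~V. Chudnovsky \cite{ChCh85} gave a proof by Hermite-Padé approximation. Fürnsinn and Pannier \cite{FP25} made that proof quantitative and obtained a finite, explicit list of primes to be tested.

We fix the notation for their result. Throughout, $R(w)\in\Z[w]$ is a non-constant polynomial with leading coefficient $r>0$, and $B$ is a real number bounding the moduli of its complex roots. We write $R_0(w)\in\Z[w]$ for the square-free part of $R(w)$, and set
\[
    \Delta_R\coloneqq\res_w(R_0,R_0')\neq0,\qquad
    \delta(k)\coloneqq\prod_{p\mid k}p^{1/(p-1)}\quad\text{for } k\in\Z\setminus\{0\}.
\]

\begin{thm}[Fürnsinn, Pannier {\cite[Thm.~1.2]{FP25}}]\label{thm:FP}
    Let
    \[
        M\coloneqq\lceil 2.826\, r^3\delta(\Delta_R)^3\rceil,\qquad
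        N\coloneqq\lceil 6.076\,BM\rceil,\qquad
        \sigma\coloneqq(2M+1)N+2M.
    \]
    Then $R(w)$ splits over $\Q$ if and only if it splits modulo every prime $p<\sigma$ that does not divide $r$.
\end{thm}

The aim of this note is a short and self-contained proof of Theorem~\ref{thm:FP}. We deduce it in a few lines from a stronger statement.

\begin{thm}\label{thm:main}
    Let $D$ be a non-zero multiple of $r\Delta_R$, and let
    \[
        \tau\coloneqq100\,rB\,\delta(D)^2.
    \]
    Then $R(w)$ splits over $\Q$ if and only if it splits modulo every prime $p<\tau$ that does not divide $D$.
\end{thm}

For $D=r\Delta_R$ one always has $\tau\le\sigma$, while $\sigma>97\,r^6B\,\delta(\Delta_R)^6$. Any finite set of primes can be absorbed into $D$, so Theorem~\ref{thm:main} also contains Theorem~\ref{thm:Kronecker}.

The idea of the proof is as follows. If $\alpha$ is an irrational root of $R(w)$, then there are $t$ distinct numbers $i+j\alpha$, with $i,j\in\Z$, whose mutual distances are $O(\sqrt t)$. If $R(w)$ splits modulo the primes below $t$, then the product of their differences is essentially divisible by $0!\,1!\cdots(t-1)!$, as it would be for $t$ integers. This forces the geometric mean of the distances to be at least of order $t$, which is impossible for large $t$. Arguments of this type have a long history, which we discuss in Section~\ref{sec:other}.

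Honda's reduction turns Theorem~\ref{thm:main} into a criterion for differential equations.

\begin{thm}\label{thm:curv}
    Let $a(x),b(x)\in\Z[x]$, with $b(x)$ non-constant and square-free and with $\deg a<\deg b$. Let $\Delta_b\coloneqq|\res_x(b,b')|$ and $R(w)\coloneqq\pm\res_x(b,a-wb')$, with the sign that makes the leading coefficient positive. Then \eqref{eq:deq} with $u=a/b$ has a non-zero algebraic solution if and only if its $p$-curvature vanishes for every prime $p<100\,\Delta_bB\,\delta(\Delta_b\Delta_R)^2$ that does not divide $\Delta_b$.
\end{thm}

This is the criterion of \cite[Thm.~1.3]{FP25} with $\tau$ in place of $\sigma$. We do not revisit the algorithmic part of that paper.

\paragraph{Structure of the Paper.}
Section~\ref{sec:reform} recalls Honda's reduction and derives Theorem~\ref{thm:curv} from Theorem~\ref{thm:main}. Section~\ref{sec:other} compares our argument with earlier ones. Theorems~\ref{thm:main} and~\ref{thm:FP} are proved in Section~\ref{sec:proof}, which is independent of the two preceding sections. Section~\ref{sec:examples} contains two examples.

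\section{Reformulation of the Problem}\label{sec:reform}

The material in this section is known, see \cite{Hon81} and \cite[\S2]{FP25}. If $u=y'/y$ with $y$ algebraic, then the Puiseux expansions of $y$ show that $u$ has only simple poles and vanishes at infinity. So the assumptions on $a(x)$ and $b(x)$ in Theorem~\ref{thm:curv} exclude only equations without non-zero algebraic solutions and the trivial equation $y'=0$.

\begin{prop}\label{prop:Honda}
    In the setting of Theorem~\ref{thm:curv}, the leading coefficient of $R(w)$ is $\Delta_b$, and the following hold.
    \begin{enumerate}[(1)]\itemsep0em
        \item Equation \eqref{eq:deq} has a non-zero algebraic solution if and only if $R(w)$ splits over $\Q$.
        \item For $p\nmid\Delta_b$, the $p$-curvature vanishes if and only if $R(w)$ splits modulo $p$.
    \end{enumerate}
\end{prop}

\begin{proof}
    We work over $\CC$ for (1) and over $\overline{\F}_p$ for (2). The leading coefficient of $b(x)$ divides $\Delta_b$, so in both cases $b(x)$ has $n=\deg b$ distinct roots $\beta_i$. With $\alpha_i\coloneqq a(\beta_i)/b'(\beta_i)$, partial fractions and the product formula for resultants give
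    \[
        u(x)=\sum_{i=1}^n\frac{\alpha_i}{x-\beta_i},\qquad R(w)=\Delta_b\prod_{i=1}^n(w-\alpha_i).
    \]
    Over $\CC$, the solutions are the constant multiples of $\prod_i(x-\beta_i)^{\alpha_i}$. This function is algebraic if all $\alpha_i$ are rational. Conversely, a loop around $\beta_i$ multiplies it by $\exp(2\pi\sqrt{-1}\,\alpha_i)$, so it has infinitely many branches if some $\alpha_i$ is not rational. Over $\overline{\F}_p$, Wilson's Theorem yields
    \[
        u(x)^p+u^{(p-1)}(x)=\sum_{i=1}^n\frac{\alpha_i^p-\alpha_i}{(x-\beta_i)^p},
    \]
    which is zero exactly when all $\alpha_i$ lie in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
    If $R(w)$ splits over $\Q$, then by Gauss's Lemma it splits modulo every $p\nmid\Delta_b$. If it splits modulo all $p\nmid\Delta_b$ in the stated range, then it splits over $\Q$ by Theorem~\ref{thm:main} with $D=\Delta_b\Delta_R$. Now apply Proposition~\ref{prop:Honda}.
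\end{proof}

\section{Other Approaches}\label{sec:other}

\subsection{Hermite-Padé Approximation}

The proof of Theorem~\ref{thm:FP} in \cite[\S4]{FP25}, following \cite{ChCh85}, starts from closed formulas for the Hermite-Padé approximants to the functions $(1-z)^{j\alpha}$. The first coefficient of the remainder is multiplied by an auxiliary product of binomial coefficients, and the denominator and the norm of the result are estimated. This takes several binomial identities, an explicit bound for $\lcm(1,\dots,N)$, an explicit Stirling formula, Euler's product for the sine, and a numerical analysis of the resulting inequality.

We keep two ideas from these papers: the integrality of binomial coefficients at the split primes, and the factor $\delta$ that pays for the remaining primes. The approximants, and all the estimates just listed, are not needed. The matrix $\bigl(\binom{i+j\alpha}{k}\bigr)$ behind our proof consists of the Taylor coefficients of the functions $(1+z)^{i+j\alpha}$. So we use the determinant of the linear system underlying the approximation problem, without solving the system. This is the principle of Laurent's interpolation determinants \cite{Lau91}.

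\subsection{The Least Prime That Does Not Split in a Number Field}

Vaaler and Voloch \cite{VV00} bound the least non-split prime of a Galois number field by applying the product formula to a single binomial coefficient $\binom{\alpha}{k}$; see also \cite{Vol00}. Li \cite{Li12} obtains sharper bounds by analytic methods. These results are stated in terms of the field discriminant and are asymptotic or require it to be large. The obstacles to deducing a statement like Theorem~\ref{thm:FP} from them are explained in \cite[\S3.2]{FP25}.

\subsection{Products of Differences and Determinants}

The divisibility of a product of differences by $0!\,1!\cdots(t-1)!$ is classical; see Bhargava \cite{Bha00}. Bombieri and Zannier \cite{BZ01} compare the $p$-adic and archimedean sizes of such a product to bound heights of totally $p$-adic numbers. Volkov and Petrov \cite{VP13} and Byszewski, Fr\k{a}czyk and Szumowicz \cite{BFS17} study it for finite sets of algebraic integers, and the latter authors deduce a lower bound for Euler-Kronecker constants.

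Closest in method is the recent work of Green and of Kominers that followed OpenAI's argument against Landau-Siegel zeros. We know it through the account of Banks \cite[\S1]{Ban26}. From a determinant built on small integers of a Galois number field, Kominers bounds $\sum\log p/p$ over the primes $p\le X$ in a given Frobenius class. For the trivial class, this and Mertens' Theorem bound the least non-split prime. The estimate, as quoted in \cite{Ban26}, involves the discriminant of the field and an unspecified constant, so it does not give Theorem~\ref{thm:FP} as it stands.

Our proof belongs to this family, and we claim no novelty for the principle. The point of this note is that the numbers $i+j\alpha$ alone suffice, whatever the degree of $\alpha$, and that they give Theorem~\ref{thm:FP} with its constants. No splitting field, ring of integers, or estimate on the distribution of primes is required.

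\section{An Effective Version of Kronecker's Theorem}\label{sec:proof}

We first collect three facts on the product $0!\,1!\cdots(t-1)!$. We then attach a non-zero integer to a non-linear irreducible factor of $R(w)$, and show that its upper and lower bounds are incompatible. As usual, $\Z_p$ is the ring of $p$-adic integers and $v_p$ is the $p$-adic valuation.

\subsection{A Product of Factorials}

\begin{lem}\label{lem:S}
    Let $t\ge2$, $K\coloneqq t(t-1)/2$ and $S_t\coloneqq0!\,1!\cdots(t-1)!$, and let $p$ be a prime.
    \begin{enumerate}[(1)]\itemsep0em
        \item For all $y_1,\dots,y_t\in\Z_p$, the product $\prod_{\mu<\nu}(y_\nu-y_\mu)$ lies in $S_t\Z_p$.
        \item We have $v_p(S_t)\le K/(p-1)$.
        \item We have $S_t>(2t/9)^K$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (1) The polynomial $k!\binom yk$ is monic of degree $k$ in $y$. Column operations on the Vandermonde matrix therefore give
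    \[
        \prod_{\mu<\nu}(y_\nu-y_\mu)=S_t\cdot\det\left(\binom{y_\nu}{k}\right)_{1\le\nu\le t,\ 0\le k<t}.
    \]
    The entries lie in $\Z_p$, because $y\mapsto\binom yk$ is continuous and maps $\Z$ to $\Z$.

    (2) Sum the inequality $v_p(k!)=\sum_{i\ge1}\lfloor k/p^i\rfloor\le k/(p-1)$ over $0\le k<t$.

    (3) Put $T_k\coloneqq(ke^{-3/2})^{k(k-1)/2}$. Since $(1+1/i)^i\le e$, we have
    \[
        \frac{(k+1)^k}{k!}=\prod_{i=1}^k\Bigl(1+\frac1i\Bigr)^i\le e^k,
    \]
    and hence
    \[
        \frac{T_{k+1}}{T_k}=(k+1)^k\Bigl(1+\frac1k\Bigr)^{k(k-1)/2}e^{-3k/2}\le(k+1)^ke^{-k}\le k!.
    \]
    As $T_1=1$, multiplying over $1\le k<t$ gives $T_t\le S_t$. Finally, $e^{3/2}<9/2$.
\end{proof}

\subsection{Bounding a Resultant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $R(w)$ splits over $\Q$, then by Gauss's Lemma it splits modulo every prime $p\nmid r$.

    Conversely, assume that $R(w)$ splits modulo all primes $p<\tau$ with $p\nmid D$, but has an irreducible factor $f(w)\in\Z[w]$ of degree $d\ge2$. By Gauss's Lemma, $f$ divides both $R$ and $R_0$ in $\Z[w]$. Let $c>0$ be its leading coefficient. Then $c\mid r$, so $c\le r^{d/2}$. From $1\le|f(0)|\le cB^d$ we get $\sqrt r\,B\ge1$. Set
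    \[
        s\coloneqq\sqrt r\,\delta(D),\qquad m\coloneqq\lceil9s\rceil,\qquad \ell\coloneqq\lceil9sB\rceil,\qquad t\coloneqq m\ell,\qquad K\coloneqq t(t-1)/2.
    \]
    Both $s$ and $sB$ are at least $1$, so $m\le10s$ and $\ell\le10sB$. Thus $t\le100s^2B=\tau$.

    Let $x_1(w),\dots,x_t(w)$ be the polynomials $i+jw$ with $0\le i<\ell$ and $0\le j<m$. Define
    \[
        V(w)\coloneqq\prod_{\mu<\nu}\bigl(x_\nu(w)-x_\mu(w)\bigr)\in\Z[w],\qquad
        W\coloneqq c^{K-\deg V}\res_w(f,V).
    \]
    As $\deg V\le K$, the number $W$ is an integer. If $\alpha_1,\dots,\alpha_d$ are the roots of $f$ in any field of characteristic zero over which $f$ splits, then
    \begin{equation}\label{eq:W}
        W=c^K\,V(\alpha_1)\cdots V(\alpha_d).
    \end{equation}
    The roots of $V$ are rational and those of $f$ are not, so $W\neq0$.

    \medskip\noindent\emph{Upper bound.} At a complex root of $f$, each of the $K$ factors of $V$ has modulus at most
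    \[
        \ell+mB=t\Bigl(\frac1m+\frac B\ell\Bigr)\le\frac{2t}{9s}.
    \]
    By \eqref{eq:W} and $c\le r^{d/2}$,
    \begin{equation}\label{eq:upper}
        |W|\le\Bigl(\sqrt r\cdot\frac{2t}{9s}\Bigr)^{Kd}=\Bigl(\frac{2t}{9\,\delta(D)}\Bigr)^{Kd}.
    \end{equation}

    \noindent\emph{Lower bound.} Let $S'$ be the largest divisor of $S_t$ that is coprime to $D$, and let $p$ be a prime factor of $S'$. Then $p<t\le\tau$ and $p\nmid D$, so $R$ splits modulo $p$. The reduction of $f$ has degree $d$, as $p\nmid r$. It splits, as $f\mid R$. Its roots are simple, as $f\mid R_0$ and $p\nmid\Delta_R$. By Hensel's Lemma they lift to $d$ distinct roots $\alpha_1,\dots,\alpha_d\in\Z_p$ of $f$.

    Lemma~\ref{lem:S}\,(1), applied to $y_\nu=x_\nu(\alpha_i)$, shows that $V(\alpha_i)\in S_t\Z_p$ for each $i$. So $v_p(W)\ge d\,v_p(S_t)$ by \eqref{eq:W}. This holds for every $p\mid S'$, and thus $(S')^d$ divides $W$. Since $W\neq0$, parts (2) and (3) of Lemma~\ref{lem:S} give
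    \[
        |W|\ge(S')^d\ge\Bigl(\frac{S_t}{\delta(D)^K}\Bigr)^d>\Bigl(\frac{2t}{9\,\delta(D)}\Bigr)^{Kd}.
    \]
    This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The Bound of Fürnsinn and Pannier}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
    As above, a polynomial that splits over $\Q$ splits modulo every $p\nmid r$. For the converse we apply Theorem~\ref{thm:main} with $D=r\Delta_R$, and it suffices to check that $\tau\le\sigma$. We have $\delta(D)\le\delta(r)\delta(\Delta_R)\le r\,\delta(\Delta_R)$, as well as $\delta(\Delta_R)\ge1$ and $M\ge3$. Therefore
    \[
        \tau\le100\,B\,r^3\delta(\Delta_R)^3\le\frac{100}{2.826}\,BM\le36\,BM\le6N\le\sigma.\qedhere
    \]
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
    Let $u(x)=1/(x^2-4)$. This is the input on which the implementation of \cite[\S6]{FP25} did not finish. Here $R(w)=16w^2-1$, so $r=16$, and we may take $B=1/4$. The only prime dividing $r\Delta_R$ is $2$, so $\delta(\Delta_R)=\delta(r\Delta_R)=2$. The formula of Theorem~\ref{thm:FP} gives $\sigma>2\cdot10^{10}$. By Theorem~\ref{thm:curv}, it is enough to test the odd primes below $1600$.
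\end{ex}

\begin{ex}
    No bound in terms of $r$ and $B$ alone is possible, so some factor such as $\delta$ has to appear. Let $P$ be the product of all primes up to $X\ge2$, and choose $d\ge2$ with $2^d\ge P$. The polynomial $w^d-P$ is irreducible by Eisenstein's criterion, and it has $r=1$ and admits $B=2$. Yet it splits modulo every prime $p\le X$.
\end{ex}

\end{document}
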